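# A short proof of the Markov theorem for book links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aranda, Binns and Doig proved a Markov theorem for book links, a common generalization of closed braids and plats, by extending the theory of open book foliations. We give a short proof by link diagrams. In suitable coordinates, being a book link is a linear inequality on the height function over a diagram. The proof works in every open book and assumes no form of Alexander's or Markov's theorem.

## 1. Introduction

Everything is smooth. Let $Y$ be a closed connected 3-manifold, orientable or not, with an open book $(B,\theta)$. Thus $B$ is a nonempty link, and $\theta\colon Y\setminus B\to\mathbb R/2\pi\mathbb Z$ is a fibration equal to $\arg w$ on a tubular neighbourhood $B\times D^2$ with coordinates $(z,w)$.

A *book link* is a link in $Y\setminus B$ on which $\theta$ is a Morse function. A *book isotopy* is an isotopy through book links.

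*Stabilization* is the usual addition of a loop around the binding. Explicitly, suppose a cylinder $I\times\{|w|\le\delta\}$, with $I\subset B$ an arc, meets the link in a single graph $w=w(z)$, on which $\theta$ has no critical point and varies by less than $\pi$. Replace this by a graph in the cylinder, unchanged near its ends, on which $\theta$ has no critical point and makes one more full turn. Book links are *Markov equivalent* if they are related by book isotopies, stabilizations and destabilizations.

A *marking* of a link is a finite set of points, called *dots*, together with an orientation of their complement that reverses at each dot. A function on a marked curve *follows the marking* if its critical points are exactly the dots, they are nondegenerate, and it increases along the orientation. Every book link carries the marking that $\theta$ follows.

**Theorem.** *Every marked link in $Y$ is isotopic, as a marked link, to a book link. Two book links are Markov equivalent if and only if they are isotopic as marked links.*

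This gives Theorems 1.1 and 1.2 of Aranda, Binns and Doig [1]. The latter, their main theorem, says that isotopic book links are Markov equivalent if corresponding components have equally many critical points. Such links are isotopic as marked links: maxima and minima alternate, so one set of dots can be slid onto the other. As in the classical Markov theorem, components without critical points are understood to be oriented by $\theta$. This convention is necessary, since the moves preserve that orientation.

**Previous proofs.** For closed braids in $S^3$, the theorem is due to Alexander and Markov. Proofs of Markov's theorem include those of Birman [3], Morton [6], Lambropoulou–Rourke [5], Traczyk [10], Birman–Menasco [4] and, recently, Ballinger–Conners [2, Remark A.5]. For closed braids in open books it was proved by Skora [8] and Sundheim [9], and with contact geometry by Pavelescu [7].

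When critical points are allowed, the only proof I know is that of [1]. It uses a relative Alexander theorem to join the links by a chain of embedded annuli. It then removes closed leaves from their foliations using work of Ito and Kawamuro, classifies ten types of tile, eliminates most types, and rearranges the remaining tiles through monkey saddles.

**What is new.** The contribution of this paper is the proof. The strategy of threading the binding through a link diagram is Morton's [6], and Sundheim [9] carried it to braids in open books. We add two observations.

1. The book links over a given diagram are the solutions of a linear inequality. This makes their existence and uniqueness elementary, and lets us treat critical points just like crossings (Lemma 2).
2. Cutting off one vector field turns any isotopy between threaded diagrams into an isotopy through threaded diagrams (Lemma 4). This works regardless of the page and the monodromy.

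No spanning surfaces or foliation theory are needed. Beyond elementary differential topology, we use only Reidemeister's theorem on a surface, stated in Section 5.

## 2. Coordinates

Let $F=B\cup\theta^{-1}\{0,\pi\}$, a closed connected surface, and let $P=\theta^{-1}\{\pm\pi/2\}$. Choose a finite graph $K\subset P$ that is a spine of these two pages. Then $P\setminus K$ is an open collar, made of lines running from $B$ to $K$. Take these lines radial near $B$, and such that the two lines arriving at an interior point of an edge of $K$ form a smooth arc transverse to it.

Fix a function $x\colon F\to\mathbb R$ that equals $\operatorname{Re}w$ near $B$, is positive on the page $\theta=0$, and is negative on the page $\theta=\pi$.

**Lemma 1.** *There is an identification $Y\setminus K=F\times\mathbb R$ under which*
$$\theta(q,y)=\arg\bigl(x(q)+iy\bigr).$$
*Near the binding it agrees with the coordinates $z$ and $w=x+iy$. The vertical half-lines over $B$ are the collar lines of $P\setminus K$.*

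*Proof.* Take a tubular projection onto $F$ that is $(z,w)\mapsto(z,\operatorname{Re}w)$ near $B$, and use it to extend $x$ to a neighbourhood of $F$. Put $y=\operatorname{Im}w$ near $B$, and $y=x\tan\theta$ near the rest of $F$. This gives the required coordinates near $F$.

Choose a vector field $V$ on $P$ that equals $y\partial_y$ near $B$, vanishes exactly on $K$, and elsewhere points along the collar lines towards $K$. By a partition of unity, extend it to $Y$ so that $V=y\partial_y$ near $F$ and
$$d\theta(V)=\sin\theta\cos\theta\quad\text{on }Y\setminus B.$$
These requirements are compatible, since $y\partial_y$ satisfies this equation.

The flow $\Phi_t$ of $V$ fixes $K$, preserves $P$, and multiplies $\tan\theta$ by $e^t$ off $P$. So every point outside $K$ approaches $F$ in backward time. Hence $(q,e^ty)\mapsto\Phi_t(q,y)$ extends our coordinates to a diffeomorphism $F\times\mathbb R\to Y\setminus K$, and the formula for $\theta$ persists along the flow. ∎

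## 3. Lifting diagrams

A *diagram* is the generic projection to $F$ of a marked link in $F\times\mathbb R$, with its marking and its over/under information. Its *vertices* are its crossings and dots. Its *edges* are the arcs and circles that remain when the vertices are removed. We require that no dot is a crossing, that no vertex lies on $B$, and that the edges are transverse to $B$. The last two conditions may fail during an isotopy. Any two marked links with the same diagram are isotopic, by linear interpolation of heights.

A *lift* of a diagram $D$ is a book link whose diagram is $D$. Being a book link is a $C^2$-open condition, so after a small book isotopy every book link misses $K$ and is a lift.

A lift is given by a height function $y$ on the curve parametrizing $D$. Along this curve,
$$(x^2+y^2)\,\theta'=W,\qquad\text{where } W=xy'-x'y.$$
So $y$ defines a lift exactly when:

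- it is larger on the overstrand at each crossing;
- $W>0$ off the dots, when we differentiate along the orientation, and $W$ has simple zeros at the dots.

The second condition forces $y\ne0$ where $x=0$, so the link misses the binding. There are two simple ways to make $\theta$ follow the marking.

**(U)** Away from $B$, put $u=y/x$. Then $W=x^2u'$, so it suffices that $u$ follow the marking.

**(C)** If $y$ is a nonzero constant, then $W=-yx'$, so it suffices that $-yx$ follow the marking.

Let $S\subset F$ be a compact subsurface whose boundary is transverse to $D$ and misses the vertices and $D\cap B$. Call $D$ *threaded outside $S$* if every component of $D\setminus(S\cup\text{vertices})$ crosses $B$. When $S$ is empty we just say *threaded*.

**Lemma 2.**

(a) *Any two lifts of a diagram are book isotopic. So are lifts of diagrams related by an isotopy of $F$ preserving $B$.*

(b) *If $D$ is threaded outside $S$, then every lift of $D\cap S$ extends to a lift of $D$. In particular, every threaded diagram has a lift.*

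*Proof.* (a) Since $W$ is linear in $y$, the lifts of a diagram form a convex set. If an isotopy $\phi_t$ preserves $B$, then $x\circ\phi_t=g_tx$ with $g_t$ smooth and positive. The isotopy $(q,y)\mapsto(\phi_t(q),g_t(q)y)$ preserves $\theta$ and carries lifts to lifts.

(b) Near each vertex outside $S$, define the lift by (U). At a crossing, add a constant to $u$ on one strand to put the heights in the right order.

It remains to extend $y$ over finitely many oriented arcs and circles, on each of which $x$ has a zero. Near each zero $s$, let $y$ be the constant $-x'(s)$. Then $W>0$ there, and $u=y/x$ tends to $+\infty$ just before $s$ and to $-\infty$ just after $s$.

The zeros cut our arcs and circles into intervals. On each interval, the germ of $u$ is prescribed at both ends, with $u'>0$. At least one end is a zero of $x$, so $u$ tends to $-\infty$ at the initial end or to $+\infty$ at the final end. Therefore the two germs can be joined with $u'>0$. ∎

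*Creating a bigon* means pushing a small piece of an edge across $B$, which adds two intersection points with $B$. A *bigon move* is this move or its inverse.

**Lemma 3.**

(a) *Let $\Delta\subset F$ be empty, or a disc not containing $B$. Any diagram can be made threaded outside $\Delta$ by creating bigons. This can be done by an isotopy of $F$ supported away from $\Delta$ and from any given point off the diagram.*

(b) *Suppose $D'$ is obtained from $D$ by creating a bigon, and $D$ has a lift. Then $D'$ has a lift, and the two lifts are Markov equivalent.*

*Proof.* (a) For each edge, or piece of an edge outside $\Delta$, that misses $B$, choose an embedded arc that starts on $B$ and ends just after crossing it. Take the arc transverse to the diagram, otherwise disjoint from $B$, and disjoint from $\Delta$, the vertices and the given point. Pushing a thin finger of $B$ along this arc only creates bigons. Instead of moving $B$, apply the inverse isotopy to the diagram.

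(b) By Lemma 2(a), we may assume that the move takes place in a small rectangle $I\times\{|x|\le\delta\}$, where each diagram is a single graph $x=x(z)$ with $|x|<\delta$. This function has no zeros for $D$ and two for $D'$. Keep the lift of $D$ outside the rectangle, and extend it to a lift of $D'$ by Lemma 2(b).

Multiply all heights by a small positive constant. The two links now differ only in the cylinder $I\times\{|w|\le\delta\}$, where each is a single graph on which $\theta$ has no critical point. The first graph never meets $x=0$, so $\theta$ varies on it by less than $\pi$. The second meets $x=0$ exactly twice, so it makes one more full turn. This is a stabilization. ∎

## 4. Isotopic diagrams

**Lemma 4.** *If two diagrams are isotopic on $F$, then any lifts of them are Markov equivalent.*

*Proof.* By Lemma 3, we may assume that both diagrams, $D$ and $D'$, are threaded.

**Step 1: the isotopy can be kept threaded.** Let $\phi_t$ be an isotopy of $F$ with $\phi_0=\mathrm{id}$ and $\phi_1(D)=D'$. Each of the finite sets
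$$A=D\cap B,\qquad A'=\phi_1^{-1}(D'\cap B)$$
meets every edge of $D$.

We may assume that the finitely many paths $\phi_t(A')$ miss $A$. To arrange this, first perturb $\phi_1$ so that $\phi_1(A)$ misses $B$ and $\phi_1(D)$ misses $A$. This changes $D'$ only by an isotopy preserving $B$, and it moves the endpoints of the paths off $A$. Then perturb $\phi_t$ for $0<t<1$.

Cut off the time-dependent vector field generating $\phi_t$ near $A$. This gives an isotopy $\psi_t$ that is the identity near $A$ and equals $\phi_t$ near $A'$. Now go from the identity to $\phi_1$ in two stages:
$$\psi_t\quad(t\text{ from }0\text{ to }1),\qquad\text{then}\qquad \phi_1\phi_t^{-1}\psi_t\quad(t\text{ from }1\text{ to }0).$$
The first stage is stationary near $A$. The second equals $\phi_1$ near $A'$ throughout. So at every moment, every edge crosses $B$ transversally somewhere.

This property survives a small perturbation, so we may make the isotopy generic with respect to $B$. It then consists of isotopies preserving $B$, bigon moves, and passages of a vertex across $B$. All the diagrams between these events are threaded, so they have lifts. Lemmas 2(a) and 3(b) deal with the first two kinds of event.

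**Step 2: a vertex passes across $B$.** This happens in a small disc outside which the diagram is threaded. Call the following two moves *easy*:

- a crossing passes across $B$, with both strands crossing $B$ in the same direction;
- a bigon with a dot at its tip is created or removed.

After an isotopy preserving $B$, an easy move can be performed in a small disc where $x$ or $-x$ follows the marking throughout. In the first move, the strands are graphs over the $x$-axis and only their $z$-coordinates change. In the second, the strand is a graph $x=x(z)$ with a single extremum, at the dot.

Over this disc, give the strands distinct constant heights, with the sign required by (C) and in the order required by the crossing. Extend the lift by Lemma 2(b). Performing the move at these fixed heights is a book isotopy.

Every vertex passage is a composition of bigon moves and one easy move. To see this, regard $B$ as the moving curve, and record in order the half-edges at the vertex that it crosses.

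At a dot with half-edges $a,b$, the passage $a\to b$ factors as
$$a\ \to\ a\,(ab)\ \to\ b.$$
The first move is easy, and the second removes the bigon $aa$.

At a crossing with half-edges $a,b,c,d$ in cyclic order, the passage is $ab\to dc$. It is easy if $a$ and $b$ are both incoming or both outgoing. Otherwise $b$ and $c$ are both incoming or both outgoing, and the passage factors as
$$ab\ \to\ a\,(bc)\,c\ \to\ a\,(ad)\,c\ \to\ dc.$$
The middle move is easy, and the other two are bigon moves. ∎

## 5. Proof of the theorem

Given a marked link, push it off $K$, thread its diagram by Lemma 3(a), and lift it by Lemma 2(b). This proves the first assertion.

Book isotopies and stabilizations clearly preserve the marked isotopy class. We prove the converse in two steps.

**Step 1: book links that are isotopic as marked links in $Y\setminus K$ are Markov equivalent.**

Reidemeister's theorem says that diagrams of isotopic links in $F\times\mathbb R$ are related by isotopies of $F$ and the three Reidemeister moves, each performed in a disc. For marked links, general position keeps the dots away from these moves and adds one more move, in which a strand passes over or under a dot.

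By Lemma 4, it suffices to show that the diagrams before and after each move are isotopic on $F$ to diagrams with book isotopic lifts. By an isotopy of $F$, put the disc $\Delta$ of the move in $\{x>0\}$ or $\{x<0\}$, as specified below. Then thread the diagram outside $\Delta$.

On each strand in $\Delta$, choose a function $u$ that follows the marking. Keep $u$ fixed as a function on the strands while their projections perform the move, and set $y=xu$. By (U), $\theta$ follows the marking throughout. We must check that the strands stay embedded and cross correctly.

- In every move except the first Reidemeister move, the strands are embedded arcs lying in layers. Take $\Delta\subset\{x>0\}$, and add constants to the functions $u$ so that their ranges are disjoint and ordered like the layers.
- In the first Reidemeister move there is one strand, and $u'\neq0$ on it. It therefore stays embedded, whatever its projection does. At the crossing, the branch with larger $u$ is above if $x>0$ and below if $x<0$. Put $\Delta$ on the side that gives the required crossing.

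Nothing moves near $\partial\Delta$, so a single extension given by Lemma 2(b) serves for the whole move. This is the required book isotopy.

**Step 2: crossing $K$.**

We may assume that the two given book links miss $K$. A generic isotopy of marked links between them meets $K$ finitely many times. Each time, a short arc without dots passes through an edge of $K$. Let $L_-$ and $L_+$ be the marked links just before and just after one such moment. By Step 1, it suffices to find book isotopic book links $\lambda_\pm$ that are isotopic to $L_\pm$ as marked links in $Y\setminus K$.

Turn the short arc about the edge of $K$ until it is transverse to the pages and $\theta$ increases along its orientation. Then, up to isotopy in $Y\setminus K$, the link $L_+$ is obtained from $L_-$ by a finger move that keeps each point in its page. The finger runs along a short arc $\rho\subset P$ that starts on $L_-$, is otherwise disjoint from it, and crosses $K$ once, following two collar lines. It can be made arbitrarily thin without changing the isotopy class of $L_+$ in $Y\setminus K$.

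By Lemma 1, $\rho\setminus K$ projects to two points $q,q'\in B$, where $q$ is the projection of the initial point of $\rho$. Perturb $L_-$ away from $\rho$ so that it has a diagram that passes through $q$ once and misses $q'$. Over a small disc $\Delta$ around $q$, the link $L_-$ is already a lift.

Thread the diagram outside $\Delta$ by an isotopy of $F$ supported away from $\Delta$ and $q'$, carrying the link along at fixed heights. Extend the lift over $\Delta$ by Lemma 2(b), and interpolate linearly to the new heights. This isotopes $L_-$ in $Y\setminus K$ to a book link $\lambda_-$.

The moving part of the link stays in a compact set disjoint from $\rho$, so this isotopy commutes with a sufficiently thin finger move along $\rho$. That finger move therefore takes $\lambda_-$ to a link $\lambda_+$ isotopic to $L_+$ in $Y\setminus K$. It does not change $\theta$ on the link, so it is a book isotopy. ∎
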